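\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of borderline Lipschitz regularity for bounded minimizers
of functionals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
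We give a short proof of the theorem of Adimurthi and Tewary on the local Lipschitz continuity of bounded minimizers of functionals with $(p,q)$-growth and a source term in $L(N,1)$. The proof uses that the set where a directional derivative of a bounded function is large contains only short segments in that direction. It needs no iteration scheme, nonlinear potential or higher integrability, and it covers the larger range $q<p+\max\{2,2p/N\}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\RR^N$ be open, with $N\geq3$, and let $1<p\leq q<\infty$. We study local minimizers of
\begin{equation}\label{functional}
\mathfrak F(v,\Om'):=\int_{\Om'}F(\nabla v)-fv\,dx,\qquad \Om'\Subset\Om .
\end{equation}
The integrand $F:\RR^N\to\RR$ is convex and of class $C^2$ away from the origin. For some $0<m\leq M<\infty$, all $z\neq0$ and all $\xi\in\RR^N$, it satisfies
\begin{equation}\label{growth}
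\begin{aligned}
m|z|^p&\leq F(z)\leq M\left(|z|^p+|z|^q\right),\\
m|z|^{p-2}|\xi|^2&\leq\langle D^2F(z)\xi,\xi\rangle\leq M\left(|z|^{p-2}+|z|^{q-2}\right)|\xi|^2 .
\end{aligned}
\end{equation}
In particular, $F(0)=0$ and $F$ is strictly convex.

\begin{definition}
The Lorentz space $L(N,1)(\Om)\subset L^N(\Om)$ consists of the measurable $f$ with
\[
\|f\|_{L(N,1)(\Om)}:=\int_0^\infty|\{x\in\Om:|f(x)|>\lambda\}|^{1/N}\,d\lambda<\infty .
\]
A function $U\in W^{1,p}_{\loc}(\Om)$ is a local minimizer of \eqref{functional} if $F(\nabla U)\in L^1_{\loc}(\Om)$ and $\mathfrak F(U,\Om')\leq\mathfrak F(v,\Om')$ for all open $\Om'\Subset\Om$ and all $v\in U+W^{1,p}_0(\Om')$.
\end{definition}

Our result is the following.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
q<p+\max\left\{2,\frac{2p}N\right\}\qquad\text{and}\qquad f\in L(N,1)(\Om),
\end{equation}
and let $U\in L^\infty_{\loc}(\Om)$ be a local minimizer of \eqref{functional}. Then $\nabla U\in L^\infty_{\loc}(\Om)$. More precisely, fix $\theta\in(0,1]$ such that
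\begin{equation}\label{sigma}
\sigma:=1-\theta+\frac{\theta p}N-\frac{q-p}2>0,
\end{equation}
which is possible by \eqref{range}. Given balls $B_R\Subset B\Subset\Om$, put
\[
E:=\int_BF(\nabla U)\,dx,\qquad
K:=\|U\|_{L^\infty(B)}+|B|^{\frac1N}\Big(1+\|f\|_{L^N(B)}^{\frac1{p-1}}\Big).
\]
Then, with $C=C(N,p,q,m,M,\theta)$,
\begin{equation}\label{mainest}
\|\nabla U\|_{L^\infty(B_{R/2})}\leq C\left[1+\left(\frac{K^{1-\theta}E^{\theta/N}}R\right)^{\frac1\sigma}+\|f\|_{L(N,1)(B_R)}^{\frac1{p-1}}\right].
\end{equation}
\end{theorem}

The choice $\theta=1/2$ yields the main theorem of Adimurthi and Tewary \cite[Theorem 1.2]{AT}. To state it, write
\[
\gamma(\alpha):=\frac{2p\alpha}{p(2\alpha-\alpha N+2N)-2\alpha}.
\]

\begin{corollary}\label{cor}
Suppose that $f\in L(N,1)(\Om)$ and
\begin{equation}\label{ATrange}
q<p+1+p\min\left\{\frac1N,\frac{2(p-1)}{Np+2-2p}\right\}.
\end{equation}
Then every locally bounded local minimizer $U$ of \eqref{functional} is locally Lipschitz. Moreover, whenever
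\begin{equation}\label{alpha}
\frac{2(q-1)}p\leq\alpha<2+\min\left\{\frac2N,\frac{4(p-1)}{Np+2-2p}\right\}
\end{equation}
and $B_R\Subset B\Subset\Om$, we have
\begin{equation}\label{ATest}
\begin{aligned}
\|\nabla U\|^p_{L^\infty(B_{R/2})}\leq{}& C\left\{\frac{|B|}{|B_R|}\left(\fint_BF(\nabla U)\,dx+\|f\|_{L^N(B)}^{\frac p{p-1}}\right)\right\}^{\frac2{2+2N-\alpha N}}\\
&+C+C\|f\|_{L(N,1)(B_R)}^{\gamma(\max\{\alpha,2\})},
\end{aligned}
\end{equation}
where $C$ depends on $N,p,q,m,M$, the radii of the two balls, $\|U\|_{L^\infty(B)}$ and $\|f\|_{L^N(B)}$.
\end{corollary}

For $\alpha\geq2$ this is the estimate of \cite{AT}, in whose proof the constant also depends on the radii. The statement in \cite{AT} has the exponent $\gamma(\alpha)$ for $\alpha<2$ as well, although its proof assumes $\alpha\geq2$ (see \cite[Proposition 6.1]{AT}). With that exponent the estimate is false for $\alpha<2$, already for the Poisson equation. Remark~\ref{counter} gives an example and shows that $\gamma(2)$ cannot be lowered there.

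\subsection{Comparison to Previous Results}

The Lipschitz theory for $(p,q)$-growth begins with Marcellini \cite{Mar89,Mar91}, and the examples in \cite{Gia,Mar91} show that some relation between $p$ and $q$ is needed. For $f\in L(N,1)$ and minimizers that are not assumed bounded, Beck and Mingione \cite{BM} proved Lipschitz continuity when
\[
\frac qp<1+\min\left\{\frac2N,\frac{4(p-1)}{p(N-2)}\right\},
\]
and Bella and Sch\"affner \cite{BS} replaced $N$ by $N-1$ in this condition. For bounded minimizers and $f\equiv0$, the dimension-free condition $q<p+2$ is due to Bildhauer and Fuchs \cite{BF}; see also \cite{AT21}. The work closest to ours is \cite{AT}, which combines the method of \cite{BM} with an integration by parts. Theorem~\ref{main} relates to these results as follows.

\begin{enumerate}[(i)]
\item Condition \eqref{ATrange} implies $q-p<1+p/N$. This bound is the average of the two numbers $2$ and $2p/N$ in \eqref{range}, so \eqref{range} contains \eqref{ATrange}, strictly unless $p=N$.
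\item The range $q<p+2$, known for $f\equiv0$, persists for all $f\in L(N,1)$ and all $p>1$.
\item When $p>N-1$, the range in \cite{BS} is larger than \eqref{range}, and we do not recover it.
\item The proof in \cite{AT} passes through a Caccioppoli inequality for $|\nabla u|^p$, its improvement by integration by parts, a De Giorgi iteration with nonlinear potentials, and an interpolation closed by a second iteration. Here these steps are replaced by testing the equation for one directional derivative and applying the Poincar\'e inequality on intervals. The only regularity theorem we quote is the classical one for standard growth and bounded data.
\end{enumerate}

The idea is as follows. Near a suitable point where $|\nabla u|=L$ is large, consider the set on which $\partial_eu>L/2$, where $e$ is the direction of the gradient at that point. On this set the differentiated equation has ellipticity ratio at most of order $L^{q-p}$, which costs a factor $L^{(q-p)/2}$. But the set is small in two ways. Its segments parallel to $e$ have length of order at most $L^{-1}$, because $u$ is bounded. Its measure is of order at most $L^{-p}$, because the energy is finite. The Poincar\'e inequality therefore gains a factor $L^{-1}$ or $L^{-p/N}$, and \eqref{range} says that the gain beats the cost.

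Several ingredients are borrowed. Viewing the differentiated equation as uniformly elliptic, with a ratio controlled by the supremum of the gradient, is the approach of \cite{BM,BS}. Lemma~\ref{level} is a form of the level set method of Stampacchia and Talenti \cite{St,Ta}, written in terms of the oscillation of the rearrangement as in \cite{BDS,MMP}. Level sets and rearrangements were applied to gradient bounds with $L(N,1)$ data by Cianchi and Maz'ya \cite{CM}, and the function $\omega_f$ of Lemma~\ref{lorentz} appears in \cite{BS}. Localizing at a weighted maximum is a standard device, compare \cite{PQS}. The bound on the length of segments is familiar from sublevel set estimates of van der Corput type, but we have not seen it used in this problem.

Section~\ref{sec:prelim} contains two elementary lemmas, and Section~\ref{sec:reg} the approximation. The gradient bound is proved in Sections~\ref{sec:cacc} and~\ref{sec:thin}, and it is transferred to $U$ in Section~\ref{sec:limit}.

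\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}

\begin{itemize}
\item We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $N,p,q,m,M,\theta$.
\item We put $t_+=\max\{t,0\}$ and $\partial_eu=\langle\nabla u,e\rangle$. The ball $B_{R/2}$ is concentric with $B_R$.
\item Functions with zero boundary values are extended by zero to $\RR^N$.
\end{itemize}

\subsection{Preliminaries for Regularization}

The next theorem is used only qualitatively, to justify differentiating the regularized equation.

\begin{theorem}\label{classical}
Let $G\in C^\infty(\RR^N)$ satisfy, for some $c\geq1$ and all $z,\xi\in\RR^N$,
\[
c^{-1}(1+|z|)^{q-2}|\xi|^2\leq\langle D^2G(z)\xi,\xi\rangle\leq c(1+|z|)^{q-2}|\xi|^2,
\]
and let $g\in L^\infty(B)$. Then every weak solution $u\in W^{1,q}(B)\cap L^\infty(B)$ of $-\dv DG(\nabla u)=g$ belongs to $C^1(B)\cap W^{2,2}_{\loc}(B)$.
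\end{theorem}

The $C^1$ regularity is contained in \cite[Theorem 1]{To}. It makes the equation locally uniformly elliptic, and difference quotients then give $W^{2,2}_{\loc}$.

\subsection{Preliminaries on Lorentz spaces}

\begin{lemma}\label{lorentz}
For $f\in L(N,1)(B_R)$ and $s>0$, let $\omega_f(s):=\sup\{\|f\|_{L^2(A)}:A\subset B_R,\ |A|\leq s\}$. Then
\[
\int_0^\infty s^{\frac1N-\frac12}\,\omega_f(s)\,\frac{ds}s\leq\frac{N^2}{N-2}\,\|f\|_{L(N,1)(B_R)} .
\]
\end{lemma}

\begin{proof}
Let $\nu(\lambda):=|B_R\cap\{|f|>\lambda\}|$. Minkowski's inequality, applied to $|f|=\int_0^\infty\chi_{\{|f|>\lambda\}}\,d\lambda$, gives $\omega_f(s)\leq\int_0^\infty\min\{s,\nu(\lambda)\}^{1/2}\,d\lambda$. Now use Fubini's theorem and, since $N>2$,
\[
\int_0^\infty s^{\frac1N-\frac12}\min\{s,\nu\}^{\frac12}\,\frac{ds}s=\left(N+\frac{2N}{N-2}\right)\nu^{\frac1N}=\frac{N^2}{N-2}\,\nu^{\frac1N}.\qedhere
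\]
\end{proof}

\subsection{Some well-known results}

By the inequalities of H\"older and Sobolev, every $w\in W^{1,1}(\RR^N)$ with bounded support satisfies
\begin{equation}\label{sobolev}
\int|w|\,dx\lesssim|\{w\neq0\}|^{\frac1N}\int|\nabla w|\,dx .
\end{equation}
Both supremum bounds in this paper come from the following lemma.

\begin{lemma}\label{level}
Let $0\leq w\in L^1(\RR^N)$ and $|\{w>0\}|\leq s_0$, where $0<s_0<\infty$. Suppose that $\Psi\geq0$ is measurable and
\[
\int(w-t)_+\,dx\leq s\Psi(s)\qquad\text{whenever } t\geq0,\ s>0\text{ and }|\{w>t\}|\leq s .
\]
Then $\displaystyle\|w\|_{L^\infty}\leq2\int_0^{2s_0}\Psi(s)\,\frac{ds}s$.
\end{lemma}

\begin{proof}
Let $w^*(s):=\min\{t\geq0:|\{w>t\}|\leq s\}$ be the decreasing rearrangement of $w$, and let $h(s):=\frac1s\int_0^sw^*$. The function $h$ is nonincreasing and locally absolutely continuous, and $h(0+)=\|w\|_{L^\infty}$. Since $w$ and $w^*$ are equimeasurable, for almost every $s$ we have
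\[
-h'(s)=\frac1{s^2}\int_0^s\big(w^*(\tau)-w^*(s)\big)\,d\tau=\frac1{s^2}\int\big(w-w^*(s)\big)_+\,dx\leq\frac{\Psi(s)}s .
\]
As $w^*$ vanishes on $[s_0,\infty)$, we have $h(2s_0)=\frac12h(s_0)\leq\frac12h(\ve)$ for $0<\ve<s_0$. Hence
\[
\tfrac12h(\ve)\leq h(\ve)-h(2s_0)\leq\int_0^{2s_0}\Psi(s)\,\frac{ds}s,
\]
and we let $\ve\to0$.
\end{proof}

\section{Regularization}\label{sec:reg}

From now on $U$, $\theta$, $\sigma$, $B_R$, $B$, $E$ and $K$ are as in Theorem~\ref{main}.

\subsection{Approximation Scheme}

Let $\rho_\ve$ be an even, nonnegative mollifier supported in the ball of radius $\ve$, and let $T:=\|U\|_{L^\infty(B)}$. The truncation $\tilde U:=\min\{\max\{U,-T\},T\}$ equals $U$ in $B$, and $F(\nabla\tilde U)\leq F(\nabla U)$ in $\Om$. For large $n$ put
\[
U_n:=\tilde U*\rho_{1/n}\in C^\infty(\overline B),\qquad f_n:=\min\{\max\{f,-n\},n\}.
\]
Then $|f_n|\leq|f|$, $|U_n|\leq T$, and $U_n\to U$ in $W^{1,p}(B)$. By Jensen's inequality, $\limsup_n\int_BF(\nabla U_n)\,dx\leq E$. Next, let
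\[
F_n(z):=(F*\rho_{\ve_n})(z)+\ve_n(1+|z|^2)^{q/2},
\]
where $\ve_n\in(0,1]$ is so small that $F_n\leq F+1/n$ on the compact set $\nabla U_n(\overline B)$. Thus
\begin{equation}\label{energy}
\limsup_{n\to\infty}\int_BF_n(\nabla U_n)\,dx\leq E .
\end{equation}
We have $F_n\geq F$ by Jensen's inequality, and $F_n(0)\leq2M+1$. If $|z|\geq2$ and $|y|\leq1$, then $|z-y|\geq1$ and $|z|/2\leq|z-y|\leq2|z|$. Therefore \eqref{growth} gives
\begin{equation}\label{ellip}
|z|^{p-2}|\xi|^2\lesssim\langle D^2F_n(z)\xi,\xi\rangle\lesssim|z|^{q-2}|\xi|^2\qquad\text{for }|z|\geq2,
\end{equation}
uniformly in $n$. Since $F*\rho_{\ve_n}$ is smooth and convex, $F_n$ also satisfies the hypothesis of Theorem~\ref{classical}, with $c$ depending on $n$.

\subsection{Existence and Regularity of minimizers}

By the direct method, $\int_BF_n(\nabla v)-f_nv\,dx$ has a minimizer $u_n$ in $U_n+W^{1,q}_0(B)$. It is a weak solution of
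\begin{equation}\label{EL}
-\dv DF_n(\nabla u_n)=f_n\qquad\text{in }B .
\end{equation}

\begin{lemma}\label{bounded}
We have $\|u_n\|_{L^\infty(B)}\lesssim K$ and $u_n\in C^1(\overline{B_R})\cap W^{2,2}(B_R)$.
\end{lemma}

\begin{proof}
Let $k\geq T$ and suppose that $A:=\{u_n>k\}$ has positive measure. Comparing $u_n$ with $\min\{u_n,k\}$, and then using the inequalities of H\"older and Sobolev, we get
\[
m\int_A|\nabla u_n|^p\,dx\leq F_n(0)|A|+\int_Bf_n(u_n-k)_+\,dx\lesssim|A|+\|f\|_{L^N(B)}\int_A|\nabla u_n|\,dx .
\]
So the mean value $X:=\fint_A|\nabla u_n|\,dx$ satisfies $X^p\lesssim1+\|f\|_{L^N(B)}X$, whence $X\lesssim H:=1+\|f\|_{L^N(B)}^{1/(p-1)}$. By \eqref{sobolev},
\[
\int_B(u_n-k)_+\,dx\lesssim H|A|^{1+\frac1N}.
\]
Lemma~\ref{level} applies to $w=(u_n-T)_+$ with $s_0=|B|$ and $\Psi(s)=CHs^{1/N}$, and gives $u_n\leq T+CH|B|^{1/N}$. The lower bound is symmetric. The regularity now follows from Theorem~\ref{classical}.
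\end{proof}

In the next two sections $n$ is fixed, and we write $u$ for $u_n$.

\section{Caccioppoli Inequality}\label{sec:cacc}

We localize by subtracting a cone from one directional derivative of $u$. Put $\kappa:=2^{1/\sigma}$.

\begin{proposition}\label{cacc}
Let $B_r(x_0)\subset B_R$. Suppose that $L:=|\nabla u(x_0)|\geq4$ and that $|\nabla u|\leq\kappa L$ in $B_r(x_0)$. Set
\[
e:=\frac{\nabla u(x_0)}L,\qquad\phi(x):=\frac L2+\frac{\kappa L}r|x-x_0|,\qquad w:=(\partial_eu-\phi)_+\quad\text{in }B_r(x_0).
\]
Then $w$ is a continuous $W^{1,2}$ function with compact support in $B_r(x_0)$, and $w(x_0)=L/2$. For every $t\geq0$, the set $A_t:=\{w>t\}$ satisfies
\begin{equation}\label{caccest}
\|\nabla w\|_{L^2(A_t)}\lesssim\frac{L^{1+\frac{q-p}2}}r\,|A_t|^{\frac12}+L^{2-p}\|f\|_{L^2(A_t)} .
\end{equation}
\end{proposition}

\begin{proof}
The first assertions follow from Lemma~\ref{bounded}, since $\phi>\kappa L$ near $\partial B_r(x_0)$. On $A_0$ we have $2\leq L/2<|\nabla u|\leq\kappa L$. By \eqref{ellip}, the eigenvalues of the symmetric matrix $a:=D^2F_n(\nabla u)$ therefore lie in $[\lambda,\Lambda]$ on $A_0$, where $\lambda=C^{-1}L^{p-2}$ and $\Lambda=CL^{q-2}$.

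Test \eqref{EL} with $\partial_e\psi$, for $\psi\in C_c^\infty(B_R)$, and move the derivative $\partial_e$ onto $DF_n(\nabla u)$. This gives
\[
\int\langle a\nabla\partial_eu,\nabla\psi\rangle\,dx=-\int f_n\,\partial_e\psi\,dx,
\]
which extends by density to $\psi\in W^{1,2}_0(B_R)$. Take $\psi=(w-t)_+$. On $A_t$ we have $\nabla\partial_eu=\nabla w+\nabla\phi$ and $|\nabla\phi|=\kappa L/r$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
I:=\int_{A_t}\langle a\nabla w,\nabla w\rangle\,dx&=-\int_{A_t}\langle a\nabla\phi,\nabla w\rangle\,dx-\int_{A_t}f_n\,\partial_ew\,dx\\
&\leq I^{\frac12}\left(\Lambda^{\frac12}\,\frac{\kappa L}r\,|A_t|^{\frac12}+\lambda^{-\frac12}\|f\|_{L^2(A_t)}\right).
\end{align*}
Since $\|\nabla w\|_{L^2(A_t)}\leq\lambda^{-1/2}I^{1/2}$, this proves \eqref{caccest}.
\end{proof}

\section{Lipschitz bound through thin level sets}\label{sec:thin}

\begin{proposition}\label{lip}
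With $E_n:=\int_B|\nabla u|^p\,dx$, we have
\begin{equation}\label{lipest}
\|\nabla u\|_{L^\infty(B_{R/2})}\lesssim1+\left(\frac{K^{1-\theta}E_n^{\theta/N}}R\right)^{\frac1\sigma}+\|f\|_{L(N,1)(B_R)}^{\frac1{p-1}} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the ball.} Let $d(x):=\dist(x,\partial B_R)$, and let $x_0$ maximize $d^{1/\sigma}|\nabla u|$ over $\overline{B_R}$. We may assume that the maximum is positive. Put $L:=|\nabla u(x_0)|$ and $r:=d(x_0)/2\leq R/2$. Since $d\geq r$ on $B_r(x_0)$ and $d\geq R/2$ on $B_{R/2}$,
\begin{equation}\label{choice}
|\nabla u|\leq\kappa L\ \text{ in }B_r(x_0),\qquad\|\nabla u\|_{L^\infty(B_{R/2})}\leq\left(\frac{4r}R\right)^{\frac1\sigma}L\leq\kappa L .
\end{equation}
If $L<4$ we are done. Otherwise, let $e$, $w$ and $A_t$ be as in Proposition~\ref{cacc}.

\smallskip
\emph{Step 2: the level sets are small and thin.} On $A_0$ we have $\partial_eu>L/2$. Chebyshev's inequality gives
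\[
|A_0|\leq s_0:=(2/L)^pE_n .
\]
Moreover, along a segment of length $\ell$ that is parallel to $e$ and contained in $A_0$, the function $u$ increases by at least $\ell L/2$. By Lemma~\ref{bounded}, it follows that
\[
\ell\leq\delta:=\frac{4\|u\|_{L^\infty(B)}}L\lesssim\frac KL .
\]
Thus each line parallel to $e$ meets $A_t$ in a disjoint union of open intervals $J$ of length at most $\delta$, and $w=t$ at their endpoints. On almost every such line $w$ is absolutely continuous, so $\int_J(w-t)\leq\delta\int_J|\partial_ew|$. Summing over the intervals and integrating over the lines, we obtain
\begin{equation}\label{thin}
\int(w-t)_+\,dx\leq\delta\int_{A_t}|\nabla w|\,dx .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $t\geq0$ and $|A_t|\leq s$. By \eqref{thin}, \eqref{sobolev} and H\"older's inequality,
\[
\int(w-t)_+\,dx\lesssim\min\{\delta,s^{\frac1N}\}\,s^{\frac12}\,\|\nabla w\|_{L^2(A_t)} .
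\]
Insert \eqref{caccest}, and bound the minimum by $\delta^{1-\theta}s^{\theta/N}$ in the first term and by $s^{1/N}$ in the second. This shows that $w$ satisfies the hypothesis of Lemma~\ref{level} with
\[
\Psi(s)=C\,\frac{L^{1+\frac{q-p}2}}r\,\delta^{1-\theta}s^{\frac\theta N}+C\,L^{2-p}s^{\frac1N-\frac12}\omega_f(s).
\]
Since $\theta>0$, Lemmas~\ref{level} and~\ref{lorentz} give
\[
\frac L2=w(x_0)\lesssim\frac{L^{1+\frac{q-p}2}}r\left(\frac KL\right)^{1-\theta}\left(\frac{E_n}{L^p}\right)^{\frac\theta N}+L^{2-p}\|f\|_{L(N,1)(B_R)} .
\]
Dividing by $L$ and recalling \eqref{sigma}, we arrive at
\[
1\lesssim\frac{K^{1-\theta}E_n^{\theta/N}}{rL^\sigma}+\frac{\|f\|_{L(N,1)(B_R)}}{L^{p-1}} .
\]
Hence $rL^\sigma\lesssim K^{1-\theta}E_n^{\theta/N}$ or $L^{p-1}\lesssim\|f\|_{L(N,1)(B_R)}$. In either case \eqref{choice} yields \eqref{lipest}.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

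\begin{proof}[Proof of Theorem~\ref{main}]
Since $F\leq F_n$ and $u_n$ is a minimizer,
\begin{equation}\label{compare}
mE_n\leq\int_BF(\nabla u_n)\,dx\leq\int_BF_n(\nabla U_n)\,dx+\int_Bf_n(u_n-U_n)\,dx .
\end{equation}
By Lemma~\ref{bounded} we have $|f_n(u_n-U_n)|\lesssim K|f|$, so \eqref{energy} shows that $E_n$ is bounded. Along a subsequence, $u_n-U_n$ therefore converges weakly in $W^{1,p}_0(B)$ and almost everywhere to some $\varphi$. Weak lower semicontinuity, \eqref{compare}, \eqref{energy} and dominated convergence give
\begin{equation}\label{limit}
\int_BF(\nabla U+\nabla\varphi)\,dx\leq\limsup_{n\to\infty}\int_BF(\nabla u_n)\,dx\leq E+\int_Bf\varphi\,dx .
\end{equation}
In other words, $\mathfrak F(U+\varphi,B)\leq\mathfrak F(U,B)$. As $U$ is a minimizer and $F$ is strictly convex, $\varphi=0$. Thus $u_n\rightharpoonup U$ in $W^{1,p}(B)$, and \eqref{limit} shows that $\limsup_nE_n\leq E/m$. The $L^\infty$ norm is lower semicontinuous under weak convergence in $L^p$, so \eqref{mainest} follows from \eqref{lipest}.
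\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\theta=1/2$. Then $2N\sigma=N+p-N(q-p)$, which is positive by \eqref{ATrange}. Theorem~\ref{main} applies, and the $p$-th power of \eqref{mainest} reads
\[
\|\nabla U\|^p_{L^\infty(B_{R/2})}\lesssim1+\left(\frac KR\right)^{\frac p{2\sigma}}\left(\frac{|B|}{|B_R|}\fint_BF(\nabla U)\,dx\right)^{\frac p{2N\sigma}}+\|f\|_{L(N,1)(B_R)}^{\frac p{p-1}} .
\]
It remains to compare exponents, because $X^b\leq1+X^c$ for $X\geq0$ and $0<b\leq c$. By \eqref{alpha},
\[
0<2+2N-\alpha N\leq2+2N-\frac{2N(q-1)}p=\frac{4N\sigma}p,\qquad\text{so}\qquad\frac p{2N\sigma}\leq\frac2{2+2N-\alpha N}.
\]
Also,
\[
\gamma(\alpha)=\frac p{\,p-1-\frac{pN(\alpha-2)}{2\alpha}\,},
\]
and the upper bound in \eqref{alpha} makes the denominator positive. Hence $\gamma(\max\{\alpha,2\})\geq\gamma(2)=p/(p-1)$, and \eqref{ATest} follows.
\end{proof}

\begin{remark}\label{counter}
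The exponent $\gamma(\max\{\alpha,2\})$ in \eqref{ATest} cannot be replaced by $\gamma(\alpha)$. Take $p=q=2$ and $F(z)=|z|^2/2$. Then \eqref{alpha} admits every $\alpha\in[1,2)$, and for these values $\gamma(\alpha)<2=\gamma(2)$. Fix $\zeta\in C_c^\infty(B_1(0))$ with $\zeta(x)=x_1$ on $B_{1/2}(0)$, and consider
\[
V_k(x):=k^{-\frac1N}\sum_{j=1}^k2^{-j}\zeta(2^jx),\qquad g_k(x):=-\Delta V_k(x)=-k^{-\frac1N}\sum_{j=1}^k2^j(\Delta\zeta)(2^jx).
\]
The function $V_k$ is a local minimizer in $\RR^N$ with source term $g_k$, and $\|V_k\|_{L^\infty}$ and $\|\nabla V_k\|_{L^2}$ are bounded in $k$. The functions $2^j(\Delta\zeta)(2^jx)$ are supported in disjoint annuli, and their $L^N$ and $L(N,1)$ norms do not depend on $j$. Therefore
\[
\|g_k\|_{L^N}=\|\Delta\zeta\|_{L^N},\qquad\|g_k\|_{L(N,1)}\leq k^{1-\frac1N}\|\Delta\zeta\|_{L(N,1)},\qquad|\nabla V_k(0)|=k^{1-\frac1N}.
\]
Taking $B_R=B_1(0)$ and letting $k\to\infty$, we see that \eqref{ATest} fails if its last exponent is smaller than $2$.
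\end{remark}

\end{document}
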